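\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\one}{\mathcal{E}_q^{\mathrm{one}}}
\newcommand{\two}{\mathcal{E}_q^{\mathrm{two}}}

\title{\bf One-Sided Dynamic Principal Components in the General Dynamic Factor Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brillinger's dynamic principal components give the best linear reconstruction of a stationary vector time series, but they depend on future observations. We prove that in large panels with $q$ dominant dynamic eigenvalues the future is not needed. The reconstruction error of $q$ one-sided components exceeds that of $q$ two-sided components by at most a power of the normalized $(q+1)$-th eigenvalue. The constants depend neither on the number of series nor on the memory of the process. It follows that exactly $q$ one-sided components recover the common part of a general dynamic factor model with $q$ shocks. No rationality, smoothness, invertibility or pure non-determinism is assumed. For $m$ series with bounded spectral densities the mean squared error is $O(m^{-c/(q+1)})$, where $c>0$ is an absolute constant. We also give a model where it is at least of order $m^{-1/(q+1)}$, so the exponent has the right order in $q$. The main tool is a stability theorem for low rank analytic matrix functions that is uniform in their size and degree.
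\end{abstract}

\section{Introduction}

Forecasts for a large panel of time series are usually built from a few indexes that summarize it. \citet{Bri} found the $q$ linear filters from which a stationary process is best reconstructed. \citet{FHLR00} and \citet{FL} showed that these filters recover the common part of the general dynamic factor model, in which $q$ shocks are loaded through arbitrary square summable filters. However, Brillinger's filters involve future values and cannot be evaluated at the end of the sample. This raises the question of whether $q$ indexes that use only present and past data can do the same job.

Positive answers have required additional structure. \citet{SW} and \citet{FHLR05} assume a finite dimensional factor space, and use as many indexes as its dimension, which may be much larger than $q$. \citet{FHLZ15,FHLZ17} allow an infinite dimensional space, but need rational spectral densities with generic parameters. \citet{Ger} removes rationality. He assumes that the common part is purely non-deterministic and that its loadings can be arranged in blocks satisfying a uniform minimum phase condition. \citet{Sza} obtains purely non-deterministic low rank approximations when the dynamic eigenvectors can be chosen analytic, although the components still depend on the future. So do the components of \citet{PY}, whose consistency was studied by \citet{Smu}.

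\citet{PSY} proposed to minimize the reconstruction error directly over one-sided filters. The resulting one-sided dynamic principal components (ODPC) are defined without any model. They proved that the first ODPC recovers the common part when there is one factor, loaded with finitely many lags, and the idiosyncratic terms are cross-sectionally uncorrelated. Their proof uses the fact that, under their assumptions, a contemporaneous average of the series estimates the factor. In the general model no such average need exist.

In Section \ref{sec:def} we define $q$ jointly fitted ODPC. In Section \ref{sec:bri} we bound, for any stationary process with a spectral density, the loss incurred by using them in place of Brillinger's components. In Section \ref{sec:dfm} we show that they recover the common part of the general dynamic factor model with no structural assumption on the loadings, and we derive a consequence for forecasting. In Section \ref{sec:low} we show that one-sidedness does have a price in the rate of convergence, and that this price grows with $q$. Section \ref{sec:con} discusses the scope of the results. All proofs are in Section \ref{sec:app}.

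\section{Jointly fitted one-sided components}
\label{sec:def}

Let $z_t$ be a real, zero mean, second order stationary process of dimension $m$ with spectral density $S$. The symbol $\int$ denotes the average over frequencies, and $S$ is normalized so that $\int S=\E z_tz_t'$. We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|$ for the spectral norm and $L$ for the lag operator.

Fix $1\le q<m$. Let $A(L)$ and $B(L)$ be real matrix polynomials of dimensions $q\times m$ and $m\times q$. The components are $f_t=A(L)z_t$, the reconstruction is $B(L)f_t$, and its error per series is
\[
\MSE_0(A,B)=\frac1m\,\E|z_t-B(L)A(L)z_t|^2 .
\]
Let $\mathcal E_{q,k}$ be the infimum of $\MSE_0$ over polynomials of degree at most $k$, and put
\[
\one=\lim_{k\to\infty}\mathcal E_{q,k}.
\]
For $q=1$ this is the criterion of \citet{PSY}, without an intercept. For $q>1$ they extract the components one at a time from residuals, whereas here they are fitted together.

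Given $z_1,\dots,z_T$, let $\MSE_T$ be the same criterion with the expectation replaced by the average over $t=2k+1,\dots,T$. A sample ODPC with $k$ lags is a pair $(\widehat A,\widehat B)$ of degree at most $k$ that attains the infimum of $\MSE_T$ up to $o(1)$ as $T\to\infty$.

\begin{proposition}\label{prop:sample}
If $z_t$ is strictly stationary and ergodic, then $\MSE_0(\widehat A,\widehat B)\to\mathcal E_{q,k}$ almost surely as $T\to\infty$.
\end{proposition}

\section{Comparison with two-sided components for stationary data}
\label{sec:bri}

Let $\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues of $S$, as functions of the frequency. If $A$ and $B$ may be two-sided, the smallest error is \citep[Theorem 9.3.1]{Bri}
\[
\two=\frac1m\sum_{j>q}\int\lambda_j .
\]
In what follows $c\in(0,1)$ is an absolute constant, and $C_q$ denotes constants that depend only on $q$. For $V>0$ and nonnegative functions $\mu,\mu'$ with averages at most $mV$, put
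\[
\Delta_V(\mu,\mu')=V\left(\frac1{mV}\int\mu'\right)^{c/(q+1)}+\frac1m\int\mu\,1\{\mu>mV\}.
\]

\begin{theorem}\label{th:bri}
For every $V>0$ with $\int\lambda_1\le mV$,
\[
0\le\one-\two\le C_q\,\Delta_V(\lambda_1,\lambda_{q+1}).
\]
\end{theorem}

If each series has spectral density at most $V$, the second term of $\Delta_V$ vanishes. Then the loss due to one-sidedness is small whenever $\int\lambda_{q+1}$ is small compared with $mV$, whatever the eigenvectors are.

Theorem \ref{th:bri} rests on the following result. Identify the frequencies with the unit circle $\TT$, the boundary of the unit disc $\DD$. Let $\tau(X)$ be the Frobenius distance from a matrix $X$ to the matrices of rank at most $q$.

\begin{theorem}\label{th:an}
There is an absolute constant $c_0>0$ with the following property. Let $W$ be an $m\times n$ analytic function on $\DD$ with real Taylor coefficients and $|W|\le1$. Then
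\[
\inf_{B,G}\int|W-BG|^2\le C_q\left(\int\tau(W)^2\right)^{c_0/(q+1)},
\]
where $B$ and $G$ range over real matrix polynomials of dimensions $m\times q$ and $q\times n$.
\end{theorem}

When $\tau(W)=0$ this follows from the Beurling--Lax theorem. For polynomials of fixed size and degree, some modulus of continuity follows by compactness. The content of Theorem \ref{th:an} is its uniformity, which is needed because in a general factor model both the size and the memory can grow with $m$.

The difficulty is that truncating the singular value decomposition of $W$ destroys analyticity. We first construct $q$ analytic columns that nearly span the range of $W$ inside the disc, along most paths of a Brownian motion. These columns may be very small, so that the coefficients of $W$ with respect to them are large. We then divide the columns by an inner function, chosen by an extremal problem, so that both they and the coefficients are close to analytic.

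\section{Consistency in the general dynamic factor model}
\label{sec:dfm}

Consider a sequence of processes indexed by their dimension $m$, with $q$ fixed.

\begin{condition}\label{cond}
$ $
\begin{itemize}
\item[(a)] $z_t=\chi_t+e_t$, where $\chi_t$ and $e_t$ are uncorrelated at all leads and lags, have spectral densities $S^\chi$ and $S^e$, and $S^\chi$ has rank at most $q$. Let $\mu_\chi$ and $\mu_e$ be the largest eigenvalues of $S^\chi$ and $S^e$.
\item[(b)] The functions $\mu_\chi/m$ are uniformly integrable.
\item[(c)] $\int\mu_e=o(m)$.
\end{itemize}
\end{condition}

Parts (a) and (c) are weaker than the definition of the model in \citet{FL}, where $\mu_e$ is bounded. Part (b) concerns only the scale of the series. It holds if their individual spectral densities are uniformly integrable, so long memory is allowed. There is no other restriction on the loadings. For instance, $\chi_{t,j}=u_{t+j}$ with $u_t$ white noise is allowed, although this infinite panel is purely deterministic.

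We measure the error in the common part by
\[
\CE(A,B)=\frac1m\,\E|\chi_t-B(L)A(L)z_t|^2 .
\]
Averaging over the series cannot be avoided at this level of generality. If $\chi_{t,1}=u_t$, $\chi_{t,j}=u_{t-1}$ for $j>1$, and $e_t$ is standard white noise, then no one-sided filter recovers $\chi_{t,1}$.

\begin{theorem}\label{th:dfm}
$ $
\begin{itemize}
\item[(a)] Assume Condition \ref{cond}(a), and let $\int\mu_\chi$ and $\int\mu_e$ be at most $mV$. Then every pair $(A,B)$ satisfies
\[
\CE(A,B)\le C_q\,\Delta_V(\mu_\chi,\mu_e)+2\{\MSE_0(A,B)-\one\}.
\]
\item[(b)] Assume Condition \ref{cond}, and let each $z_t$ be strictly stationary and ergodic. Then the sample ODPC satisfy, almost surely,
\[
\limsup_{k\to\infty}\,\limsup_{T\to\infty}\,\CE(\widehat A,\widehat B)\longrightarrow0\qquad\text{as }m\to\infty .
\]
If $\mu_\chi\le mV$ and $\mu_e\le V$, the left side is at most $C_qVm^{-c/(q+1)}$.
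\end{itemize}
\end{theorem}

\subsection{Forecasting}

The next result shows that when $\CE$ is small, the $q$ components forecast the common part about as well as any linear rule of bounded gain. This holds even if the rule may use the unobserved $\chi_t$. Let $\widehat\chi_{t+h|t}$ be the best linear predictor of $\chi_{t+h}$ from $f_t,f_{t-1},\dots$

\begin{proposition}\label{prop:fore}
Assume Condition \ref{cond}(a). For every $h$ and every one-sided $m\times m$ filter $G(L)$ with $\|G\|\le\kappa$ at all frequencies,
\[
\Big(\frac1m\E|\chi_{t+h}-\widehat\chi_{t+h|t}|^2\Big)^{1/2}\le\Big(\frac1m\E|\chi_{t+h}-G(L)\chi_t|^2\Big)^{1/2}+\kappa\,\CE(A,B)^{1/2}.
\]
The same holds with $G(L)z_t$ in place of $G(L)\chi_t$.
\end{proposition}

\section{A lower bound for the rate}
\label{sec:low}

Let $m=(q+1)n$ and $\rho=n^{-1/(2q+2)}$. Divide the series into groups $0,\dots,q$ of size $n$. Let $(u_{t,1},\dots,u_{t,q})'$ and $e_t$ be independent standard Gaussian white noises, and give all series in group $j$ the common part $\chi^{(j)}_t$, where
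\begin{equation}\label{eq:ex}
\chi_t^{(0)}=\sum_{j=1}^q\rho^ju_{t,j},\qquad\chi_t^{(j)}=u_{t-j,j},\quad j=1,\dots,q.
\end{equation}
The $q$ nonzero eigenvalues of $S^\chi$ lie between $m/(q+1)$ and $m$, and $\mu_e=1$. Brillinger's components recover $\chi_t$ with error $q/m$ per series.

\begin{theorem}\label{th:low}
In model \eqref{eq:ex}, every pair $(A,B)$, with any number of lags, satisfies
\[
\CE(A,B)\ge\frac{m^{-1/(q+1)}}{4(q+1)^2}-\frac1m .
\]
Moreover,
\[
\one-\two\ge\frac{m^{-1/(q+1)}}{8(q+1)^2}-\frac{2q+1}m .
\]
\end{theorem}

Thus the best possible exponent in Theorems \ref{th:bri} and \ref{th:dfm} lies between $c/(q+1)$ and $1/(q+1)$.

\section{Conclusions and possible extensions}
\label{sec:con}

In a large panel driven by $q$ shocks, $q$ one-sided components do asymptotically as well as Brillinger's, and they are found by minimizing the reconstruction error. The structural assumptions that have been used to obtain one-sided representations are not needed for consistency in average mean square.

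Several questions remain. The value of $c$ given by our proof is explicit but very small, so the upper bounds are not useful numerically, and the best exponent is not determined. The limits in Theorem \ref{th:dfm}(b) are sequential, as in \citet{PSY}. A bound on the number of lags would need a memory assumption, since replacing $L$ by $L^N$ in a model leaves our hypotheses unchanged. Finally, the results concern global minimizers of the joint criterion. They do not cover extraction one component at a time when $q>1$, nor the convergence of alternating least squares.

\section{Appendix}
\label{sec:app}

We write $a\lesssim b$ for $a\le C_qb$, and $\sigma_j$ for the $j$-th largest singular value. Notation introduced in a subsection is local to the proofs that use it.

Three ideas below come from earlier work. Patching local analytic functions along a Brownian path follows the probabilistic approach to the corona theorem of \citet{Var}. The selection in Lemma \ref{lem:vol} is a weighted form of the maximal volume principle, see \citet{GT}. Inequality \eqref{eq:logdet} is a discrete time analogue of the filtering formula of \citet{YJ}.

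\subsection{Preliminary results}

The complex variable is $w$, and $y=\operatorname{Im}w$. A matrix function is called \emph{real} if $u(\bar w)=\overline{u(w)}$. Let $d(u)$ be the infimum of $\int|u-v|$ over matrix polynomials $v$. If $u$ is real then $v$ can be taken real, by averaging $v(w)$ and $\overline{v(\bar w)}$. The Fej\'er means of a bounded analytic function are polynomials, obey the same bound, and converge to it almost everywhere on $\TT$.

Let $\varphi\ge0$ be integrable on $\TT$ with $\varphi(\bar w)=\varphi(w)$. The outer function $o_\varphi$ with modulus $e^{-\varphi}$ on $\TT$ and $o_\varphi(0)=\exp(-\int\varphi)$ is real, and
\begin{equation}\label{eq:outer}
\int|1-o_\varphi|^2\le2-2o_\varphi(0)\le2\int\varphi .
\end{equation}

Put $b_a(w)=(w-a)/(1-\bar aw)$ for $a\in\DD$. A Blaschke--Potapov product is a constant unitary matrix times finitely many factors $I-uu^*+b_auu^*$ with $|u|=1$. It is unitary on $\TT$ and contractive in $\DD$.

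Let $Z_t$ be complex Brownian motion started at $0$ and stopped on $\TT$, so that $Z_\infty$ is uniform on $\TT$. For a function $F$ we write $F_t=F(Z_t)$. A \emph{holomorphic martingale} is a process $M_0+\int_0^t\phi\,dZ$ with $\phi$ predictable and complex. By It\^o's formula, products and exponentials of such processes have the same form, and $\log(1+|M_t|)$ is a submartingale if $M$ is bounded.

We will cut the path at stopping times $0=t_0<t_1<\cdots$ into finitely many \emph{steps}, the last of which ends on $\TT$. Suppose that $u_j$ is chosen at time $t_j$ and is analytic near the $j$-th step. Then
\begin{equation}\label{eq:patch}
M_t=u_j(Z_t)+\sum_{i=1}^j(u_{i-1}-u_i)(Z_{t_i}),\qquad t_j\le t\le t_{j+1},
\end{equation}
is a holomorphic martingale. We call the terms of the sum \emph{jumps}.

\begin{lemma}\label{lem:mart}
Let $u$ be square integrable on $\TT$, let $M$ be a bounded holomorphic martingale, and put $\rho=\E\log(1+|M_\infty-u_\infty|)$. There is an analytic $v$, bounded by the same constant as $M$, with
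\[
\int|u-v|\le\rho+\Big(2\rho\int|u|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $N=\log(1+|M_\infty-u_\infty|)$. By martingale representation, $N=\rho+\operatorname{Re}\int_0^\infty\phi\,dZ$ for some $\phi$. The holomorphic martingale $O_t=\exp(-\rho-\int_0^t\phi\,dZ)$ satisfies $|O_t|\le1$ and $|O_\infty|=e^{-N}$. Hence $|O_\infty||M_\infty-u_\infty|\le N$ and $\E|1-O_\infty|^2\le2-2e^{-\rho}\le2\rho$. So $\E|O_\infty M_\infty-u_\infty|$ obeys the stated bound.

Define $v$ on $\TT$ by $v(Z_\infty)=\E(O_\infty M_\infty\mid Z_\infty)$. For $j\ge1$ the bounded martingale $O_tM_tZ_t^j$ starts at $0$. Hence the negative Fourier coefficients of $v$ vanish.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $Y$ be a matrix polynomial, possibly random but independent of $Z$. Then for $\varepsilon>0$,
\[
\Prob\Big(\sup_t\tau(Y_t)\ge\varepsilon\Big)\le\frac2{\varepsilon^2}\Big(\E\int\tau(Y)^2\Big)^{1/(q+1)}\Big(\E\int|Y|^2\Big)^{q/(q+1)}.
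\]
\end{lemma}

\begin{proof}
Let $p$ be the sum of $\sigma_{j_0}(Y)^2\cdots\sigma_{j_q}(Y)^2$ over ordered tuples of distinct indices. Summing over one index at a time gives $p\ge\tau(Y)^{2q+2}$. Every tuple contains an index larger than $q$, so $p\le(q+1)\tau(Y)^2|Y|^{2q}$.

Also, $p$ is $(q+1)!$ times the sum of the squared moduli of the minors of order $q+1$. Hence $p^{1/(q+1)}$ is subharmonic. Apply Doob's inequality and then H\"older's inequality.
\end{proof}

Let $\xi_0,\xi_1$ (of dimension $n\times q$) and $\zeta$ (of dimension $m\times q$) have independent real standard normal entries, independent of $Z$. Put $\xi(w)=\xi_0+w\xi_1$ and $p_w(x)=\min(x,x^2/|y|)$.

\begin{lemma}\label{lem:ball}
Let $U$ be a complex matrix with $r\le q$ orthonormal columns, let $|w|\le1$, and put $X=U^*\xi(w)$. A given column of $X$ lies within distance $x$ of a given proper subspace of $\mathbb C^r$ with probability $\lesssim p_w(x)$. A given $r\times r$ submatrix of $X$ has $\sigma_r\le x$ with probability $\lesssim x$. The latter bound also holds with $\zeta$ in place of $\xi(w)$.
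\end{lemma}

\begin{proof}
The inner product of the column with a unit normal to the subspace has the form $\sum_ia_i(g_i+wg_i')$, where $\sum|a_i|^2=1$ and the $g_i,g_i'$ are independent real standard normals. As a vector in $\mathbb R^2$, its covariance has largest eigenvalue at least $1/2$ and smallest eigenvalue at least $y^2/2$. This gives the first claim.

If an $r\times r$ matrix has $\sigma_r\le x$, then some column lies within $\sqrt r\,x$ of the span of the others. The columns are independent, so the second claim follows. The case of $\zeta$ is the case $w=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:an}}

We may assume $m,n>q$. Let $\eta>0$ be sufficiently small in terms of $q$, and put
\[
\theta=\eta^{16},\qquad\Lambda=\eta^{-2464},\qquad\varepsilon=\Lambda^{-13}.
\]
We assume that $W$ is a real polynomial with $|W|\le1$ and
\begin{equation}\label{eq:hyp}
\int\tau(W)^2\le\varepsilon^{3(q+1)},
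\end{equation}
and we will find $B,G$ with $\int|W-BG|^2\lesssim\eta^{1/25}$. This implies the theorem with $1/c_0=25\cdot3\cdot13\cdot2464$. Indeed, a general $W$ can be replaced by a Fej\'er mean, and if $\int\tau(W)^2$ is not small we can take $B=0$.

Define the random real polynomials
\[
h=W\xi,\qquad k=\zeta'W,\qquad K=k\xi .
\]
The next lemma says that along most paths the $q$ columns of $h$ and the $q$ rows of $k$ never fail at the same time.

\begin{lemma}\label{lem:gen}
Outside an event of probability $\lesssim\eta$, for every $t$ with $\sigma_q(k_t)\le5\theta$ there is a matrix $G$ with $|G|\lesssim1/\theta$ and $|W_t-h_tG|\lesssim\eta$.
\end{lemma}

\begin{proof}
End a step each time the bounded martingale $(W_t,Z_tW_t)$ has moved by $\theta$. The steps depend only on $Z$, and their expected number is $\lesssim\theta^{-2}$.

Put $\beta=\eta^8$. The path visits $\{|y|\le\beta,\ |w|>1-\eta\}$ with probability $\lesssim\eta$, because from there it exits within $O(\eta)$ of $\pm1$ with probability at least $1/2$. We discard this event. On $|w|\le1-\eta/2$ the function $(W,wW)$ has Lipschitz constant $\lesssim1/\eta$. So a step that starts in the strip $\{|y|\le\beta,\ |w|\le1-\eta\}$ spends an expected time $\gtrsim(\theta\eta)^2$ in $\{|y|\le2\beta\}$. The total expected time spent there is $\lesssim\beta$. Hence the expected number of steps that start in the strip is $\lesssim\beta/(\theta\eta)^2$.

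By Lemma \ref{lem:tail} and \eqref{eq:hyp}, we need only consider steps that start at a point $w$ with $\tau(W(w))\le\theta$. Condition on the path up to the start of such a step. For $r\in\{q-1,q\}$ let $V_r$ contain the first $r$ right singular vectors of $W(w)$, and put
\[
X_r=V_r^*\xi(w),\qquad E_r=W(w)(I-V_rV_r^*).
\]
With $\sigma=\sigma_q(W(w))$, $x_q=\theta$ and $x_{q-1}=\sigma+\theta$, we have $|E_r|\le x_r$.

By Doob's inequality and Gaussian moments of order $33$, the following hold except with probability $\lesssim\eta^{33}$: $|E_r\xi(w)|\le x_r/\eta$ for both $r$, and $h$ and $k$ move by at most $\theta/\eta$ during the step. Summed over the steps, these exceptions have probability $\lesssim\eta$, and we discard them.

Call $r$ \emph{usable} if $x_r\le\eta^2$ and $\sigma_r(X_r)\ge x_r/\eta^2$, the second requirement being void for $r=0$. In that case let $G=X_r^\dagger V_r^*$, where $\dagger$ denotes the Moore--Penrose inverse. Then $\|G\|\le\eta^2/x_r$ and
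\[
W(w)-h(w)G=E_r-E_r\xi(w)G .
\]
So $|W_t-h_tG|\lesssim\eta$ throughout the step. Also, if $\sigma_q(k(w))>2\theta/\eta$ then $\sigma_q(k_t)>5\theta$ throughout the step. The conclusion can therefore fail only if neither $r$ is usable and $\sigma_q(k(w))\le2\theta/\eta$.

Let $U$ contain the first $q$ left singular vectors of $W(w)$. Since $\sigma_q(k(w))\ge\sigma\,\sigma_q(\zeta'U)$, Lemma \ref{lem:ball} gives
\[
\Prob\big(\sigma_q(k(w))\le2\theta/\eta\big)\lesssim\min\{1,\theta/(\eta\sigma)\}\lesssim\theta/(\eta x_{q-1}).
\]
If $q$ is not usable, some column of $X_q$ is within $\sqrt q\,\theta/\eta^2$ of the span of the others. If moreover $x_{q-1}\le\eta^2$ and $q-1$ is not usable, then $X_{q-1}$ with that column deleted has $\sigma_{q-1}<x_{q-1}/\eta^2$. This second event involves only the other columns. So neither $r$ is usable with probability
\[
\lesssim p_w(\theta/\eta^2)\,x_{q-1}/\eta^2,
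\]
and this bound clearly also holds when $x_{q-1}>\eta^2$.

As $\xi$ and $\zeta$ are independent, the step fails with probability $\lesssim p_w(\theta/\eta^2)\,\theta/\eta^3$. Summing over the steps that start outside and inside the strip gives
\[
\frac1{\theta^2}\cdot\frac{\theta^2}{\eta^4\beta}\cdot\frac\theta{\eta^3}+\frac\beta{(\theta\eta)^2}\cdot\frac\theta{\eta^2}\cdot\frac\theta{\eta^3}=2\eta .\qedhere
\]
\end{proof}

We now divide out the places where the columns of $h$ fail.

\begin{lemma}\label{lem:frame}
There is a real $m\times q$ polynomial $H$, with $|H|\lesssim\Lambda^9$ on $\DD$, such that outside an event of probability $\lesssim\eta$ the following holds. For every $t$ there is a matrix $G$ with $|G|\lesssim\eta^{-153}$ and $|W_t-H_tG|\lesssim\eta$.
\end{lemma}

\begin{proof}
\emph{A factorization.} Let $\Omega=\{w\in\DD:\sigma_q(k(w))>2\theta\}$. If $\Omega$ is not empty, then almost surely $\det K\not\equiv0$. If $K(a)u=0$ with $a\in\Omega$ and $|u|=1$, we can divide $K$ on the right by $I-uu^*+b_auu^*$. Repeating this gives
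\[
K=K_1\Theta_0 .
\]
Here $K_1$ is analytic on $\overline\DD$ and invertible in $\Omega$, and $\Theta_0$ is a Blaschke--Potapov product invertible in $\overline\DD\setminus\Omega$. If $\Omega$ is empty we take $\Theta_0=I$.

The quotient of two choices of $\Theta_0$ is analytic and invertible in $\DD$ and unitary on $\TT$, hence constant. So the normalization $\Theta_0(1)=I$ makes $\Theta_0$ unique. Since $K$ is real and $\Omega$ is symmetric about the real axis, $\Theta_0$ is real. Note that $\E\int|K_1|^2=\E\int|K|^2\lesssim1$.

\emph{Steps and inverses.} End a step each time $k_t$ has moved by $\theta/2$. These steps do not depend on $\xi$, and their number $J$ satisfies $\E J\lesssim\theta^{-2}$. Call a step \emph{low} if $\sigma_q(k)\le\theta$ at its start, and \emph{high} if $\sigma_q(k)\ge4\theta$ at its start. We claim that for each $j$ and each $x>0$,
\begin{align}
\Prob(\text{step $j$ is low and }\|\Theta_0^{-1}\|>x\text{ somewhere on it})&\lesssim(\theta x)^{-1/4},\label{eq:low}\\
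\Prob(\text{step $j$ is high and }\|K_1^{-1}\|>x\text{ somewhere on it})&\lesssim(\theta x)^{-1/4}.\label{eq:high}
\end{align}
By Lemma \ref{lem:ball}, at any point chosen independently of $\xi$ at which $\sigma_q(k)\ge\theta$, the mean of $\|K^{-1}\|^{1/2}$ over $\xi$ is $\lesssim\theta^{-1/2}$.

For \eqref{eq:low}, follow the path from the start of the step until $\sigma_q(k)=2\theta$ or it reaches $\TT$. This period contains the step, and during it $\|\Theta_0^{-1}\|^{1/4}$ is a submartingale. At its end either $\|\Theta_0^{-1}\|=1$, or $\sigma_q(k)=2\theta$ and $\Theta_0^{-1}=K^{-1}K_1$. By the Cauchy--Schwarz inequality the final value of the submartingale has mean $\lesssim\theta^{-1/4}$, and Doob's inequality applies.

For \eqref{eq:high}, follow the path until $\sigma_q(k)=3\theta$ or $|Z_t|\ge r$, where $r<1$. During this period $\|K_1^{-1}\|^{1/4}$ is a submartingale, and at its end $\|K_1^{-1}\|=\|\Theta_0K^{-1}\|\le\|K^{-1}\|$. Apply Doob's inequality and let $r\to1$.

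\emph{Patching.} Put
\[
Y=\begin{pmatrix}W&h\\k&K\end{pmatrix}=\begin{pmatrix}I\\\zeta'\end{pmatrix}W\begin{pmatrix}I&\xi\end{pmatrix}.
\]
Then $\E\int|Y|^2\lesssim1$ and $\E\int\tau(Y)^2\lesssim\int\tau(W)^2$. Let $\mathcal A$ be the event that
\begin{itemize}
\item $J\le\Lambda$;
\item $|Y|\le\Lambda$, $|K_1|\le\Lambda$ and $\tau(Y)\le\varepsilon$ along the whole path;
\item $\|\Theta_0^{-1}\|\le\Lambda^8$ on all low steps.
\end{itemize}
By Markov's and Doob's inequalities, Lemma \ref{lem:tail} and \eqref{eq:low}, we have $\Prob(\mathcal A^c)\lesssim\Lambda^{-1/2}$.

On a low step put $u_j=h\Theta_0^{-1}$. On any other step let $V_j$ contain the first $q$ right singular vectors of $k$ at its start, so that $\sigma_q(kV_j)\ge\theta/2$ on the step, and put
\[
P_j=WV_j(kV_j)^{-1},\qquad u_j=P_jK_1 .
\]
On $\mathcal A$, throughout such a step,
\begin{equation}\label{eq:schur}
|W-P_jk|+|h-P_jK|\lesssim\varepsilon(\Lambda/\theta)^2\le\Lambda^{-10}.
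\end{equation}
Indeed, as a function of the matrix $Y$, the left side vanishes at the nearest matrix of rank $q$. It has Lipschitz constant $\lesssim(\Lambda/\theta)^2$ on the segment joining the two.

Between two low steps there is no jump. Between a low step and a step $j$ that is not low, the jump is $\pm(h-P_jK)\Theta_0^{-1}$. Between two steps that are not low it is
\[
(P_{j-1}k-W)V_j(kV_j)^{-1}K_1 .
\]
On $\mathcal A$ each jump is $\lesssim\Lambda^{-2}$, so the jumps add up to $\lesssim1/\Lambda$.

Define $M$ by \eqref{eq:patch} and stop it as soon as a requirement of $\mathcal A$ fails. If this happens at time $0$, put $M=0$. Then $|M|\lesssim\Lambda^9$. Let $u$ be the real function $h\Theta_0^{-1}$ on $\TT$. On $\mathcal A$ we have $|M_t-u_j(Z_t)|\lesssim1/\Lambda$ on step $j$, and by \eqref{eq:schur} also $|M_\infty-u_\infty|\lesssim1/\Lambda$.

Let $\mathcal B$ be the event that the conclusion of Lemma \ref{lem:gen} holds, that $|k|\le1/\eta$ along the path, that $J\le\eta^{-33}$, and that $\|K_1^{-1}\|\le\eta^{-152}$ on all high steps. By Lemma \ref{lem:gen} and \eqref{eq:high}, $\Prob(\mathcal B^c)\lesssim\eta$. By Markov's inequality we can fix $\xi_0,\xi_1,\zeta$ so that the bounds on $\Prob(\mathcal A^c)$ and $\Prob(\mathcal B^c)$ hold conditionally, and $\int|u|^2=\int|h|^2\lesssim1$.

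Now $\E\log(1+|M_\infty-u_\infty|)\lesssim\Lambda^{-1/4}$. Lemma \ref{lem:mart} gives a real polynomial $H$ with $|H|\lesssim\Lambda^9$ and $\int|u-H|\lesssim\Lambda^{-1/8}$. Apply Doob's inequality to the submartingale $\log(1+|M_t-H_t|)$. Outside an event of probability $\lesssim\Lambda^{-1/16}$ we obtain, on every step $j$,
\begin{equation}\label{eq:close}
|H_t-u_j(Z_t)|\lesssim\Lambda^{-1/16}=\eta^{154}.
\end{equation}

\emph{Conclusion.} Suppose that $\mathcal A$, $\mathcal B$ and \eqref{eq:close} hold. On a high step take $G=K_1^{-1}k$. Then $|G|\le\eta^{-153}$, and $u_jG=P_jk$ is close to $W$ by \eqref{eq:schur}.

On any other step $\sigma_q(k)\le5\theta$ and $|u_j\Theta_0-h|\lesssim\Lambda^{-10}$. There take $G=\Theta_0G_0$, with $G_0$ given by Lemma \ref{lem:gen}. In both cases $|W-u_jG|\lesssim\eta$, and \eqref{eq:close} lets us replace $u_j$ by $H$.
\end{proof}

Add $q$ rows to $H$ and $W$ by putting
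\[
\widetilde H=\begin{pmatrix}H\\\eta^{154}I_q\end{pmatrix},\qquad\widetilde W=\begin{pmatrix}W\\0\end{pmatrix}.
\]
By the matrix Fej\'er--Riesz theorem \citep{RR}, $\widetilde H^*\widetilde H=O^*O$ on $\TT$ for a real $q\times q$ polynomial $O$ that is invertible in $\overline\DD$. The function $Q=\widetilde HO^{-1}$ is real, rational and analytic on $\overline\DD$, and
\[
Q^*Q=I\ \text{ on }\TT,\qquad\sigma_q(Q)\ge\gamma:=\Lambda^{-10}\ \text{ on }\overline\DD .
\]
Let $\Pi=Q(Q^*Q)^{-1}Q^*$ and $R=|(I-\Pi)\widetilde W|\le1$. Since $R\le|\widetilde W-\widetilde HG|$ for every $G$, Lemma \ref{lem:frame} gives a constant $1\le C_0\lesssim1$ with
\begin{equation}\label{eq:R}
\Prob\Big(\sup_tR_t>C_0\eta\Big)\lesssim\eta .
\end{equation}
Put $s=\eta^{1/12}$ and $\ell=\log(1/\gamma)\lesssim\log(1/\eta)$. The essential feature of the next two lemmas is that $\gamma$ enters the bounds only through $\ell$.

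\begin{lemma}\label{lem:vol}
There is a real $q\times q$ Blaschke--Potapov product $\Theta$ such that $d(Q\Theta^{-1})\lesssim s\ell$ and
\begin{equation}\label{eq:lower}
s|y|\,|\Theta(w)v|\le2|Q(w)v|\qquad\text{for all }w\in\DD,\ v\in\mathbb C^q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hardy space $H^2$ of row vectors of length $q$. To $w\in\DD$ and a unit vector $v$ associate the functional
\[
[w,v]:x\mapsto(1-|w|^2)^{1/2}x(w)v,
\]
which has norm one. Suppose that a finite family of such functionals has common kernel $\mathcal H\Theta_1$, where $\Theta_1$ is a Blaschke--Potapov product. The distance from $[w,v]$ to the span of the family is the norm of its restriction to this kernel, which equals $|\Theta_1(w)v|$. If this distance is positive, adding $[w,v]$ changes the kernel to
\begin{equation}\label{eq:pot}
\mathcal H(I-uu^*+b_wuu^*)\Theta_1,\qquad u=\Theta_1(w)v/|\Theta_1(w)v| .
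\end{equation}
Thus every independent family has an associated product, unique up to a constant unitary left factor. We normalize it to equal $I$ at $w=1$.

Consider families made of pairs $[w,v]$, $[\bar w,\bar v]$ with $y>0$. Their associated products are real. Give such a pair the weight $s^2y/|Q(w)v|^2$. Let $\Phi$ be the product of the weights of the pairs times the volume of the family, that is, the square root of its Gram determinant. The empty family has $\Phi=1$.

We check that $\Phi$ is bounded. Deleting a pair of weight at most one does not decrease $\Phi$. The other pairs have weights at most $\gamma^{-2}$. They also satisfy $|Q(w)v|\le s$, so their points stay away from $\TT$ and their functionals lie in a fixed compact set. In any list of elements of that set, all but a bounded number are within $\gamma$ of an earlier one. So the volume of $N$ such pairs is at most a constant times $\gamma^{2N}$, as required.

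By continuity we can choose a family with distinct points and $\Phi>\frac12\sup\Phi$. Let $[w_j,v_j]$ be its members and $\Theta$ its product.

Adding a pair to a family of pairs with product $\Theta_1$ multiplies the volume by $d_1d_2$. Here $d_1=|\Theta_1(w)v|$ is the distance from $[\bar w,\bar v]$ to the span of the family, and $d_2$ is the distance from $[w,v]$ to the span of the family and $[\bar w,\bar v]$. The kernel of this enlarged family contains $\mathcal Hb_{\bar w}\Theta_1$, so
\[
d_2\ge|b_{\bar w}(w)|\,d_1\ge y\,d_1 .
\]
Adding a pair to the chosen family multiplies $\Phi$ by at most $2$. Hence $s^2y^2|\Theta(w)v|^2\le2|Q(w)v|^2$, which gives \eqref{eq:lower}.

Removing a pair also multiplies $\Phi$ by at most $2$. Let $\delta_j$ be the distance from $[w_j,v_j]$ to the span of all the other members. For the removed pair $d_2=\delta_j$ and $yd_1\le\delta_j$, so
\begin{equation}\label{eq:rem}
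|Q(w_j)v_j|^2\le2s^2\delta_j^2 .
\end{equation}
In particular $\delta_j\ge\gamma$.

Apply \eqref{eq:pot} with $[w_j,v_j]$ added last. It shows that $\Theta^{-1}$ has a simple pole at $w_j$, with residue $(1-|w_j|^2)v_j/\delta_j$ times a unit row vector. Put $X=\sum_j(1-|w_j|^2)$. Outside the disc $\Theta^{-1}(w)=\Theta(1/\bar w)^*$ is contractive, so the partial fraction expansion gives
\[
\|\Theta^{-1}(w)\|\le1+\frac1\gamma\sum_j\frac{1-|w_j|^2}{|w-w_j|}.
\]
With respect to normalized area on $\DD$, the mean of $1/|w-a|$ is at most $2$, and the mean of $-\log|b_a|$ is $(1-|a|^2)/2$. Since
\[
-\sum_j\log|b_{w_j}|=\log|\det\Theta^{-1}|\le q\log\|\Theta^{-1}\|,
\]
Jensen's inequality gives $X/2\le q\log(1+2X/\gamma)$. Therefore $X\lesssim\ell$.

By \eqref{eq:rem}, the residue of $Q\Theta^{-1}$ at $w_j$ has norm at most $2s(1-|w_j|^2)$. Moreover $d(1/(w-a))\le1$, because on $\TT$ the modulus of $1/(w-a)+\bar a/(1-\bar aw)$ is the Poisson kernel. Hence $d(Q\Theta^{-1})\le2sX\lesssim s\ell$.
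\end{proof}

\begin{lemma}\label{lem:coef}
The real function $g=\Theta(Q^*Q)^{-1}Q^*\widetilde W$ satisfies $d(g)\lesssim(s\ell)^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower} and $\sigma_q(Q)\ge\gamma$,
\begin{equation}\label{eq:Gam}
\Gamma:=\|\Theta(Q^*Q)^{-1/2}\|\le\frac3{s(|y|+\gamma)} .
\end{equation}
This bound is poor near the real axis, so we treat the disc $|w|<1-\alpha$, where $\alpha=s^3$, separately.

\emph{The inner disc.} First, $R\le2C_0\eta$ on $|w|\le1-\alpha$. Indeed, $R$ has Lipschitz constant $\lesssim1/(\gamma\alpha)$ on $|w|\le1-\alpha/2$. If $R(a)>2C_0\eta$ with $|a|\le1-\alpha$, then $R>C_0\eta$ on a set $\{|b_a|\le x\}$ with $x\gtrsim\eta\gamma\alpha$. The path hits this set with probability $\min(1,\log|a|/\log x)\gtrsim\alpha/\ell$, which contradicts \eqref{eq:R}.

Let $D$ be the exterior product of the columns of $Q$. Then $|D|^2=\det Q^*Q$, $\gamma^q\le|D|\le1$, and $|D|=1$ on $\TT$. Differentiation gives
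\[
\bar\partial g=\Theta(Q^*Q)^{-1}(\partial Q)^*(I-\Pi)\widetilde W .
\]
The component of $\partial D$ orthogonal to $D$ has norm $|D|\,|(I-\Pi)(\partial Q)(Q^*Q)^{-1/2}|$. This is seen by multiplying $Q$ by a constant matrix so that its columns are orthonormal at the point considered. Hence
\begin{equation}\label{eq:dbar}
|\bar\partial g|\le\Gamma R\,|\partial D|/|D| .
\end{equation}

Let $f$ be the linear combination of the entries of $D$ with independent standard complex normal coefficients, and let $a_i$ be its zeros in $\DD$. At each point, with probability at least $1/2$ we have both $|\partial f|\gtrsim|\partial D|$ and $|f|\lesssim|D|$. So $|\partial D|/|D|\lesssim\E|\partial f/f|$. The Poisson--Jensen formula gives, for $|w|\le1-\alpha$,
\[
\Big|\frac{\partial f}f\Big|\le\frac2{\alpha^2}\int\big|\log|f|\big|+\frac1\alpha\sum_i\frac{1-|a_i|^2}{|w-a_i|}.
\]
Here $\E\int|\log|f||\lesssim1$, and by Jensen's formula
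\[
\E\sum_i(1-|a_i|^2)\le-2\log|D(0)|\le2q\ell .
\]
Integrating first in $\operatorname{Re}w$ shows that the area integral of $|w-a|^{-1}(|y|+\gamma)^{-1}$ over $\DD$ is $\lesssim\ell^2$, uniformly in $a\in\DD$. By \eqref{eq:Gam} and \eqref{eq:dbar}, the area integral of $|\bar\partial g|$ over the inner disc is therefore $\lesssim\eta\ell^3/(s\alpha^2)$.

Subtract from $g$ the Cauchy transform of the restriction of $\bar\partial g$ to the inner disc. This gives a function $u_0$, analytic in that disc, such that the area integral of $|g-u_0|$ over it obeys the same bound. So for some $r\in(1-2\alpha,1-\alpha)$ the mean of $|g-u_0|$ on the circle $|w|=r$ is
\[
\lesssim\eta\ell^3/(s\alpha^3)=s^2\ell^3\lesssim s .
\]

\emph{The rest of the path.} Use $u_0$ until the first time $t_1$ at which $|Z_t|=r$. For $j\ge1$, let the columns of $U_j$ be an orthonormal basis of the range of $Q(Z_{t_j})$. End step $j$ when
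\[
\det(U_j^*\Pi U_j)=|\det U_j^*Q|^2/|D|^2
\]
has fallen from $1$ to $1/2$. On this step $\log|\det U_j^*Q|^2$ is a bounded martingale. So the expected increase of $\log|D|^2$ over the step is at least $\log2$ times the probability that the value $1/2$ is reached. Since $-2q\ell\le\log|D|^2\le0$, the number $J$ of steps satisfies $\E J\lesssim\ell$.

On step $j$ use the analytic function $u_j=\Theta(U_j^*Q)^{-1}U_j^*\widetilde W$. The contraction $U_j^*Q(Q^*Q)^{-1/2}$ has squared determinant at least $1/2$ in modulus, so its inverse has norm at most $\sqrt2$. Hence
\[
|u_j-g|=|\Theta(U_j^*Q)^{-1}U_j^*(I-\Pi)\widetilde W|\le\sqrt2\,\Gamma R .
\]
Define $M$ by \eqref{eq:patch}, and stop it after at most $1/\eta$ steps so that it is bounded.

The point $Z_{t_1}$ is uniform on $|w|=r$, and $\E|Z_\infty-Z_{t_1}|^2=1-r^2\le4s^3$. By Doob's inequality, $|\operatorname{Im}Z_t|\ge s$ for all $t\ge t_1$, except with probability $\lesssim s$. Together with \eqref{eq:R} and \eqref{eq:Gam}, this shows that outside an event of probability $\lesssim s$,
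\[
|M_\infty-g_\infty|\le|(g-u_0)(Z_{t_1})|+C_qJ\eta/s^2 .
\]
On the exceptional event the same holds with $C_q/(\eta\gamma)$ as the last term. Thus $\E\log(1+|M_\infty-g_\infty|)\lesssim s\ell$. Since $|g|\le1$ on $\TT$, Lemma \ref{lem:mart} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:an}]
On $\TT$ the function $b=Q\Theta^{-1}$ is an isometry and $bg=\Pi\widetilde W$. By \eqref{eq:R},
\[
\int|\widetilde W-bg|^2=\int R^2\lesssim\eta .
\]
Lemmas \ref{lem:vol} and \ref{lem:coef} give real polynomials $\widehat b$ and $\widehat g$ such that
\[
\varphi=\log(1+|b-\widehat b|)+\log(1+|g-\widehat g|)
\]
satisfies $\int\varphi\lesssim(s\ell)^{1/2}\lesssim\eta^{1/25}$. On $\TT$ we have $|\widehat b\widehat g-bg|\le e^\varphi-1$, and so
\[
|o_\varphi\widehat b\widehat g-bg|\le\min(1,\varphi)+|1-o_\varphi| .
\]
By \eqref{eq:outer}, $\int|\widetilde W-\widehat b\,o_\varphi\widehat g|^2\lesssim\eta^{1/25}$. Let $B$ consist of the first $m$ rows of $\widehat b$, and let $G$ be a Fej\'er mean of $o_\varphi\widehat g$ of high order.
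\end{proof}

\subsection{Proofs of the remaining results}

We take $c=c_0/6$.

\begin{lemma}\label{lem:filter}
Under the assumptions of Theorem \ref{th:dfm}(a), $\inf_{A,B}\CE(A,B)\lesssim\Delta_V(\mu_\chi,\mu_e)$.
\end{lemma}

\begin{proof}
Rescale so that $mV=1$. Put $\nu=\int\mu_e\le1$ and $\omega=\int\mu_\chi1\{\mu_\chi>1\}\le1$. For $F=BA$,
\begin{equation}\label{eq:CE}
m\,\CE(A,B)=\int\Tr\{(I-F)S^\chi(I-F)^*\}+\int\Tr(FS^eF^*).
\end{equation}
We must show that the infimum of this expression is $\lesssim\nu^{c/(q+1)}+\omega$.

Fix $\lambda\in(0,1]$. Let $x_t=\chi_t+n_t$, where $n_t$ is an auxiliary white noise with covariance $\lambda I$, uncorrelated with $\chi$. By \citet{WM}, $x_t=\Psi(L)\epsilon_t$, where $\epsilon_t$ is its standardized innovation, and $\Sigma=\Psi(0)\Psi(0)'$ satisfies
\[
\log\det\Sigma=\int\log\det(S^\chi+\lambda I).
\]
Let $W(L)\epsilon_t$ be the projection of $\chi_t$ on the present and past of $x$. The corresponding projection of $n_t$ is $\lambda\Sigma^{-1}\Psi(0)\epsilon_t$, and the two residuals differ only in sign. Hence
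\begin{equation}\label{eq:logdet}
\begin{split}
\E|\chi_t-W(L)\epsilon_t|^2&=\lambda\Tr(I-\lambda\Sigma^{-1})\le\lambda\log\det(\Sigma/\lambda)\\
&\le q\lambda\log(1+1/\lambda)\lesssim\sqrt\lambda .
\end{split}
\end{equation}
Let $U(L)\epsilon_t$ be the projection of $\chi_t$ on the past, present and future of $x$. Then $UU^*\le S^\chi$, so $U$ has rank at most $q$ and $|U|^2\le q\mu_\chi$. By \eqref{eq:logdet},
\[
\int\tau(W)^2\le\int|W-U|^2\lesssim\sqrt\lambda .
\]

Put $a=2\sqrt q$. Where $|W|>a$ and $\mu_\chi\le1$ we have $|W|\le2|W-U|$. It follows that $\int|W|^21\{|W|>a\}\lesssim\sqrt\lambda+\omega$. With $\varphi=\log^+(|W|/a)$, inequality \eqref{eq:outer} then gives $\int|W-o_\varphi W|^2\lesssim\sqrt\lambda+\omega$.

Theorem \ref{th:an}, applied to $o_\varphi W/a$, now gives real polynomials $B,G$ with
\[
\int|W-BG|^2\lesssim\lambda^{c_0/(2q+2)}+\omega .
\]
The vector $G(L)\epsilon_t$ is a mean square limit of vectors $A(L)x_t$ with $A$ a real polynomial. So for some $F=BA$,
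\[
\E|\chi_t-F(L)x_t|^2=\int\Tr\{(I-F)S^\chi(I-F)^*\}+\lambda\int|F|^2\lesssim\lambda^{c_0/(2q+2)}+\omega .
\]

Finally let $\psi=\log(1+\lambda|F|)$. Then $\int\psi\lesssim\sqrt\lambda$ and $|o_\psi F|\le1/\lambda$. We have $I-o_\psi F=o_\psi(I-F)+(1-o_\psi)I$, and $\int|1-o_\psi|^2\Tr S^\chi\lesssim\sqrt\lambda+\omega$ by \eqref{eq:outer}. So the right side of \eqref{eq:CE}, evaluated at $o_\psi F$, is
\[
\lesssim\lambda^{c_0/(2q+2)}+\omega+\nu/\lambda^2 .
\]
By dominated convergence we may replace $o_\psi$ by a Fej\'er mean and absorb it into $A$. Take $\lambda=\nu^{1/3}$, or let $\lambda\to0$ if $\nu=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sample}]
Let $\Gamma$ and $\widehat\Gamma$ be the population and sample second moment matrices of $(z_t',\dots,z_{t-2k}')'$. Almost surely, all these vectors lie in the range of $\Gamma$, and $\widehat\Gamma\to\Gamma$. Hence $(1-\epsilon_T)\Gamma\le\widehat\Gamma\le(1+\epsilon_T)\Gamma$ with $\epsilon_T\to0$.

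The two criteria equal $\Tr(N\Gamma N')$ and $\Tr(N\widehat\Gamma N')$ for the same matrix $N=N(A,B)$. So $|\MSE_T-\MSE_0|\le\epsilon_T\MSE_0$ for all pairs of degree at most $k$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:bri} and \ref{th:dfm}]
Assume Condition \ref{cond}(a) and let $F=BA$. Then
\[
m\,\MSE_0=m\,\CE+\E|e_t|^2-2\int\Tr(FS^e).
\]
Since $F$ has rank at most $q$, we have $|\Tr(FS^e)|^2\le q\mu_e\Tr(FS^eF^*)$. By \eqref{eq:CE} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:comp}
\Big|\MSE_0-\frac1m\E|e_t|^2-\CE\Big|\le\frac12\CE+\frac{2q}m\int\mu_e .
\end{equation}
Note that $m^{-1}\int\mu_e\le\Delta_V(\mu_\chi,\mu_e)$. So Lemma \ref{lem:filter} and \eqref{eq:comp} give
\begin{equation}\label{eq:up}
\one\le\frac1m\E|e_t|^2+C_q\Delta_V(\mu_\chi,\mu_e).
\end{equation}
Combining \eqref{eq:up} with \eqref{eq:comp} for an arbitrary pair proves Theorem \ref{th:dfm}(a).

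By Proposition \ref{prop:sample}, the left side in part (b) is then at most $C_q\Delta_V(\mu_\chi,\mu_e)$. This gives the stated rate. Under Condition \ref{cond}, this bound tends to zero if we let first $m$ and then $V$ tend to infinity.

For Theorem \ref{th:bri}, split $S=S^\chi+S^e$, where $S^\chi$ consists of the first $q$ terms of the eigendecomposition of $S$. Since $\MSE_0$ depends only on $S$, we may regard $z_t$ as a sum of uncorrelated processes with these spectral densities. Then $\mu_\chi=\lambda_1$, $\mu_e=\lambda_{q+1}$ and $\E|e_t|^2=m\two$, so \eqref{eq:up} is the upper bound. The lower bound is Brillinger's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fore}]
The vector $G(L)B(L)f_t$ is a linear predictor based on the present and past of $f$. Its mean squared distance from $G(L)\chi_t$ is at most $\kappa^2m\,\CE(A,B)$, so the triangle inequality gives the first claim. The second holds because $G(L)e_t$ is uncorrelated with $\chi$.
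\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
Let $x_t^{(j)}$ be the sum of the series in group $j$ divided by $\sqrt n$. It equals $\sqrt n\,\chi_t^{(j)}$ plus a white noise of unit variance.

The vectors that are constant on each group form a space of dimension $q+1$. So there is a unit vector $v$, equal to $v_j/\sqrt n$ on group $j$, with $v'B(0)=0$. Then $v'B(L)A(L)z_t$ involves only $z_{t-1},z_{t-2},\dots$ Contrasts within groups are independent of the processes $x^{(j)}$. Hence there are polynomials $a_j$ with $a_j(0)=v_j$ such that
\[
\E\{v'z_t-v'B(L)A(L)z_t\}^2\ge\E\Big\{\sum_{j=0}^qa_j(L)x_t^{(j)}\Big\}^2=nN^2,
\]
where $N\ge0$ is given by
\[
N^2=\sum_{j=1}^q\int|w^ja_j+\rho^ja_0|^2+\rho^{2q+2}\sum_{j=0}^q\int|a_j|^2 .
\]

Let $\alpha_l$ be the coefficient of $w^l$ in $a_0$. We have $\rho^{l+1}|\alpha_l|\le N$ for $0\le l\le q$. For $l<q$ this follows from the coefficient of $w^l$ in the term $j=l+1$ of the first sum, and for $l=q$ it follows from the second sum. In particular $|v_0|\le N/\rho$.

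For $j\ge1$, the coefficient of $w^j$ in the $j$-th term gives $|v_j+\rho^j\alpha_j|\le N$, so $|v_j|\le2N/\rho$. Since $\sum v_j^2=1$, we obtain $N^2\ge\rho^2/\{4(q+1)\}$.

Finally, $v'e_t$ has unit variance and is uncorrelated with $\chi_t$ and with the past of $z$. Therefore $m\,\CE(A,B)\ge nN^2-1$. As $\rho^2\ge m^{-1/(q+1)}$, this is the first bound. The second follows from \eqref{eq:comp}, because $\mu_e=1$ and $\two\le1=\E|e_t|^2/m$.
\end{proof}

\end{document}
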